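# The Weight Test Does Not Solve the Word Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gersten's weight test is a non-positive curvature condition for 2-complexes that prescribes angles but no lengths. We construct a finite presentation that passes the test and has unsolvable word problem. All angles are positive multiples of $\pi/4$. The proof checks the link condition relative to a subcomplex, as does the relative Stallings test of Harlander and Rosebrock.

## 1 Introduction

The subject of this article is the word problem for non-positively curved 2-complexes. The classical curvature conditions all solve it: small cancellation [10], piecewise Euclidean metrics of non-positive curvature [2], and the strict form of the weight test, which implies hyperbolicity [7, 9, 13]. Their common generalization is the weight test of Gersten [7], which extends Sieradski's coloring test [15]. It implies asphericity, and it underlies Corson's conformal non-positive curvature [6] and Wise's sectional curvature [17]. To our knowledge it has remained open whether this test alone implies a solvable word problem. Aspherical presentations with unsolvable word problem were found by Collins and Miller [4], but we know of no earlier example that passes the test.

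Let $P$ be a presentation with Whitehead graph $W(P)$. The edges of $W(P)$ are the corners of the 2-cells. A *weighting* assigns a number $\omega\ge0$ to each corner, thought of as the angle $\omega\pi$. It *passes the weight test* if

1. the weights of a relator of length $n$ add up to at most $n-2$, and
2. every non-trivial reduced closed path in $W(P)$ has weight at least $2$.

An *Adian presentation* is one whose relations equate non-empty positive words. Our main result is the following.

**Theorem 1.1** *There is a finite Adian presentation that passes the weight test with weights in $\{\frac14,\frac12,\frac34,1\}$ and defines a group with unsolvable word problem.*

Each 2-cell in the example has the angles of a convex Euclidean polygon with subdivided sides. All that separates the complex from a locally CAT(0) complex is that edge lengths cannot be matched. The theorem says nothing about weightings that use only $0$ and $1$.

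Our check of the link condition resembles a step in the proof by Harlander and Rosebrock [8] that injective labeled oriented trees are aspherical. Their test, based on a lemma of Stallings [16], asks that certain parts of the Whitehead graph be forests *relative* to a subcomplex. The components belonging to the subcomplex are treated as units, and injectivity of the labeling is used to remove the cycles that leave them. Our test has a similar form, with "no cycles" replaced by "no short cycles". The role of the injective labeling is played by the injective transition map of a machine.

Several ingredients are borrowed. Arithmetic encodings of counter machines go back to Minsky [11] and Conway [5], and reversible counter machines are due to Morita [12]. Diagrams made of flat triangles joined by strips appear in work of Brady and Bridson [1]. Arranging copies of a computation in a circle is familiar from S-machines [14].

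Section 2 fixes notation and Section 3 gives the relative test. In Section 4 we turn a machine into a presentation with unsolvable double coset problem. Section 5 proves Theorem 1.1 by gluing eight copies of that presentation. Section 6 lists some consequences.

## 2 Weighted Whitehead graphs

For each generator $s$ the graph $W(P)$ has a vertex $s^+$ near the beginning of the edge $s$ and a vertex $s^-$ near its end. We write $uv$ for a corner joining the vertices $u$ and $v$. An Adian relation $u_1\cdots u_a=v_1\cdots v_b$ contributes

- the *source* $u_1^+v_1^+$,
- the *sink* $u_a^-v_b^-$,
- the *side corners* $u_j^-u_{j+1}^+$ and $v_j^-v_{j+1}^+$.

The sources form the graph $W^+(P)$ and the sinks form $W^-(P)$. The Stallings test of [8] asks that both be forests. This is the weight test with weight $0$ on sources and sinks and weight $1$ on side corners.

The *girth* of a weighted graph is the least weight of an embedded cycle, where loops and double edges count as cycles. A non-trivial reduced closed path contains an embedded cycle. So condition 2 says that $W(P)$ has girth at least $2$.

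## 3 A relative weight test

A *plane* is a weighted graph consisting of a cycle of weight $2$, possibly with chords of weight $1$ joining antipodal vertices. An *axis* is a pair of antipodal vertices. Chords do not change distances, so a plane has girth $2$.

**Definition 3.1** Let $W$ be a weighted graph and $W_0$ a subgraph whose components are planes. Vertices outside $W_0$ are called *poles*, and edges between poles are called *bridges*. We say that $W$ *passes the test relative to* $W_0$ if the following hold.

(a) Every edge that is neither in $W_0$ nor a bridge joins a pole to $W_0$ and has weight $\frac12$. From a given pole to a given plane there are either no edges, or exactly two, ending at the two vertices of an axis. We call this the axis of the pole in that plane.

(b) Every bridge has weight at least $\frac12$. If both of its ends have axes in the same plane, at distance $\theta$ from each other, then it has weight at least $1-\theta$.

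(c) The graph of poles and bridges has girth at least $2$.

**Theorem 3.2** *If $W$ passes the test relative to $W_0$, then $W$ has girth at least $2$.*

**Proof:** Let $\gamma$ be an embedded cycle. If it contains no pole, it lies in a plane and we are done. Otherwise the poles cut $\gamma$ into bridges and *excursions*. An excursion leaves a pole, runs inside one plane and arrives at a pole. By (a) it has weight at least $1$.

If there is no excursion, (c) applies. If there are two excursions, or one excursion and two bridges, then the weight is at least $2$.

Suppose $\gamma$ is a single excursion. Then it enters and leaves the plane at the two ends of an axis, so its weight is at least $\frac12+1+\frac12$.

Finally suppose $\gamma$ consists of one excursion and one bridge. Let $\theta$ be the distance between the axes of the two poles in the plane visited. The excursion has weight at least $1+\theta$, and by (b) the bridge has weight at least $1-\theta$. $\Box$

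## 4 Injective machines and their presentations

**Definition 4.1** An *injective machine* consists of

- an integer $N\ge2$;
- a finite set $Q$ of *blocks*, each with a parity in $\{0,1\}$ and an integer $k(q)\ge1$;
- an injective map $\delta$ from a subset of $L=Q\times\mathbb Z/N$ to $L\cup\{*\}$ that changes parity.

Here an element $\ell=(q,r)$ of $L$ has the parity of $q$, and the extra symbol $*$ has parity $0$. We put $k(\ell)=k(q)$ and $\ell+n=(q,r+n)$.

A *configuration* is a pair $(\ell,n)$ with $\ell\in L\cup\{*\}$ and $n\ge1$. If $\ell\ne *$, $\delta(\ell+n)$ is defined and $N$ divides $k(\ell)n$, then its *successor* is
$$(\ell',n')=\bigl(\delta(\ell+n),\ k(\ell)n/N\bigr).$$

**Proposition 4.2** *There are an injective machine and an element $\ell_0\in L$ of parity $0$, not in the image of $\delta$, with the following properties.*

(i) *If $(\ell,n)$ occurs in a run that starts at $\ell_0$, and $\ell\neq *$, then $N$ divides $k(\ell)n$.*

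(ii) *The set $H$ of all $n$ for which the run from $(\ell_0,n)$ reaches $*$ is not recursive.*

**Proof:** We use counter machines in the form of [12]. An instruction has a source state, a target state, a counter and one of five actions: test for zero, test for non-zero, add $1$, subtract $1$, do nothing. A test is *enabled* if it succeeds, a subtraction if the counter is positive, and the other actions always. The machine is *deterministic* if two different instructions with the same source are always the two opposite tests of one counter. It is *reversible* if the same holds for targets.

By Minsky [11] and Morita [12] there is a deterministic reversible counter machine, with initial state $s_0$ and final state $s_f$, for which the set of initial counter values leading to $s_f$ is not recursive. We delete all instructions with source $s_f$.

We may assume that the initial state is not a target. To arrange this, add a counter $c$ and states $s_{\rm in},s_0',s_1$, and redirect all instructions with target $s_0$ to $s_0'$. Then add three instructions: from $s_{\rm in}$ to $s_1$ if $c=0$, from $s_0'$ to $s_1$ if $c\ne0$, and from $s_1$ to $s_0$ adding $1$ to $c$. The new machine is deterministic and reversible. Started at $s_{\rm in}$ with $c=0$, it simulates the old one. We rename $s_{\rm in}$ as $s_0$.

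Assign distinct primes $p_j$ to the counters and let $N=\prod p_j$. An integer $n\geq 1$ encodes the counter values given by the exponents of the $p_j$ in $n$. Whether an instruction is enabled depends only on $n$ modulo $N$.

For each state $s\ne s_f$ take a block $T_s$ of parity $0$ with $k(T_s)=N$. For each state $s$ that is a target take a block $F_s$ of parity $1$. Put $k(F_s)=Np_j$ if the instruction with target $s$ adds $1$ to counter $j$, put $k(F_s)=N/p_j$ if it subtracts $1$ from counter $j$, and put $k(F_s)=N$ otherwise. This is unambiguous by reversibility. Define

- $\delta(T_s,r)=(F_{s'},-r)$ if an instruction from $s$ to $s'$ is enabled for $n\equiv r$,
- $\delta(F_s,0)=(T_s,0)$ for $s\ne s_f$,
- $\delta(F_{s_f},0)=*$.

The map $\delta$ is well defined by determinism. It is injective because two different instructions with the same target are never enabled for the same residue.

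If an instruction from $s$ to $s'\ne s_f$ is enabled at $n$, then
$$((T_s,0),n)\longmapsto((F_{s'},-n),n)\longmapsto\bigl((T_{s'},0),\,k(F_{s'})n/N\bigr).$$
For $s'=s_f$ the second step leads to $*$ instead. So two steps carry out one instruction, and $n$ is divided by $p_j$ only when $p_j$ divides $n$. Take $\ell_0=(T_{s_0},0)$. $\Box$

We fix this machine from now on. The presentation $P_0$ has the *inner* generators
$$x,y,z,\qquad x',y',z',\qquad h_\ell\ \ (\ell\in L\cup\{*\}),\qquad m_0,m_1,m_2.$$
It also has *outer* generators, which are divided into two sides:

- side $0$: $e_0,\ e_2,\ a_0,\ g_*$, and $g_\ell$ for $\ell$ of parity $0$ in the domain of $\delta$;
- side $1$: $e_1,\ e_3,\ a_1$, and $g_\ell$ for $\ell$ of parity $1$ in the domain of $\delta$.

The relations and their weights are given in the following table. In (R3), $\ell$ runs through $L$. In (R4), $\ell$ runs through the domain of $\delta$ and $i$ is its parity.

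| | Relations | Weights |
|---|---|---|
| (R1) | $y^Nx=z,\quad xy^N=z$ | $1$ on $y^-y^+$; $\frac12$ between $x^\pm$ and $z^\pm$; otherwise $\frac14$ |
| (R2) | $y'x'=z',\quad x'y'=z'$ | $\frac12$ between $x'^\pm$ and $y'^\pm$; otherwise $\frac14$ |
| (R3) | $xh_{\ell+1}=h_\ell\, y^{k(\ell)},\quad xh_*=h_*y'$ | $1$ on $y^-y^+$; otherwise $\frac12$ |
| (R4) | $m_ig_\ell=h_\ell h_{\delta(\ell)}m_i$ | $\frac34$ on $h_\ell^-h_{\delta(\ell)}^+$ and $h_{\delta(\ell)}^-m_i^+$; otherwise $\frac12$ |
| (R5) | $m_0g_*=h_*m_2$ | $\frac12$ |
| (R6) | $zm_0=m_0e_0,\ \ zm_1=m_1e_1,\ \ x'm_2=m_2e_2,\ \ z'm_1=m_1e_3$ | $\frac12$ |
| (R7) | $m_1a_1=m_2a_0$ | $\frac34$ on $m_1^+m_2^+$; $\frac14$ on $a_0^-a_1^-$; otherwise $\frac12$ |

For every relator of length $n$ the weights add up to exactly $n-2$.

Let $G_0$ be the group defined by $P_0$, and let $A_i$ be the subgroup generated by side $i$. For $\ell$ of parity $i$ put
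$$Z(\ell,n)=m_{1-i}^{-1}\,h_\ell^{-1}x^n\,m_i .$$

**Lemma 4.3** *If $n\in H$, then $Z(\ell_0,n)\in A_1A_0$.*

**Proof:** Let $(\ell',n')$ be the successor of $(\ell,n)$, where $\ell$ has parity $i$. By (R3) and (R1),
$$h_\ell^{-1}x^n=y^{k(\ell)n}h_{\ell+n}^{-1}=z^{n'}x^{-n'}h_{\ell+n}^{-1}.$$
By (R4), $h_{\ell+n}^{-1}m_i=h_{\ell'}m_ig_{\ell+n}^{-1}$. Together with (R6) this gives
$$Z(\ell,n)=e_{1-i}^{\,n'}\;Z(\ell',n')^{-1}\;g_{\ell+n}^{-1}.\tag{1}$$
So $Z(\ell',n')\in A_iA_{1-i}$ implies $Z(\ell,n)\in A_{1-i}A_i$. At the end of the run, (R3), (R2), (R5), (R6) and (R7) give
$$Z(*,n)=m_1^{-1}z'^{\,n}x'^{\,-n}m_2g_*^{-1}=e_3^{\,n}a_1\cdot a_0^{-1}e_2^{-n}g_*^{-1}\in A_1A_0 .$$
The lemma follows by induction on the length of the run. $\Box$

For the converse we pass to the sub-presentation $T$ with generators $x,y,z,x',y',z',h_\ell$ and relations (R1)–(R3). Let $\Gamma$ be its group. Put $t_\ell=h_\ell h_{\delta(\ell)}$ for $\ell$ in the domain of $\delta$, and
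$$X_0=\{z,\ x',\ h_*\}\cup\{t_\ell\mid \ell\text{ of parity }0\},\qquad X_1=\{z,\ z'\}\cup\{t_\ell\mid \ell\text{ of parity }1\}.$$
Let $S_i\le\Gamma$ be generated by $X_i$. There is a retraction $\rho\colon G_0\to\Gamma$ that kills $m_0,m_1,m_2,a_0,a_1$ and sends
$$e_0,e_1\mapsto z,\qquad e_2\mapsto x',\qquad e_3\mapsto z',\qquad g_\ell\mapsto t_\ell,\qquad g_*\mapsto h_* .$$
It maps $A_i$ onto $S_i$ and $Z(\ell,n)$ to $h_\ell^{-1}x^n$.

The relations (R1) and (R2) define the group $B=\langle x,y\mid[x,y^N]\rangle*\mathbb Z^2$. Write $h_q=h_{(q,0)}$. The relations (R3) say that
$$h_{(q,r)}=x^{-r}h_q\,y^{rk(q)}\ \ (0\le r<N),\qquad h_q^{-1}x^Nh_q=y^{Nk(q)},\qquad h_*^{-1}xh_*=y'.$$
Hence $\Gamma$ is an HNN extension of $B$ with stable letters $h_q$ and $h_*$.

Let $\lambda\in B$. We call $h_\ell^{-1}\lambda h_\kappa$ or $h_\ell\lambda h_\kappa^{-1}$ a *pinch* if the above substitution turns it into a pinch in the sense of Britton's lemma [10]. With the convention $*+n=*$, the displayed formulas show:

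(P1) If $h_\ell^{-1}\lambda h_\kappa$ is a pinch, then $\lambda=x^n$ for some $n$, and $\kappa=\ell+n$.

(P2) If $h_\ell\lambda h_\kappa^{-1}$ is a pinch, then $\lambda\in\langle y\rangle\cup\langle y'\rangle$. If moreover $\lambda=1$, then $\kappa=\ell$.

We also need the following fact.

(P3) A non-empty reduced word in $z,x'$, or in $z,z'$, does not represent an element of $\langle x\rangle\cup\langle y\rangle\cup\langle y'\rangle$.

Indeed, by the normal form for free products such a word would have to be a power of a single letter. This is ruled out by abelianizing the two factors of $B$.

**Lemma 4.4** *Take a reduced word in $X_i$ and replace each $t_\ell$ by $h_\ell h_{\delta(\ell)}$. The result contains no pinch.*

**Proof:** Call $t_\ell$, and $h_*$ if $i=0$, the *long letters* of $X_i$. A pinch can only occur between two long letters with opposite exponents. By (P1)–(P3) these two letters are adjacent, and the pinch reads $h_\ell^{-1}h_\ell$ or $h_\ell h_\ell^{-1}$.

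Different long letters begin with different generators. They also end with different generators, because $\delta$ is injective and does not take the value $*$ on elements of parity $0$. So the two long letters are mutually inverse, which is impossible in a reduced word. $\Box$

**Proposition 4.5** *The following are equivalent:*

1. $n\in H$;
2. $Z(\ell_0,n)\in A_1A_0$ *in* $G_0$;
3. $h_{\ell_0}^{-1}x^n\in S_1S_0$ *in* $\Gamma$.

**Proof:** Lemma 4.3 gives $1\Rightarrow2$, and applying $\rho$ gives $2\Rightarrow3$. Assume 3.

Let $(\ell,n)$ now denote any configuration of the run, with $\ell$ of parity $i$. A *certificate* for it is a pair of reduced words, $\alpha$ in $X_{1-i}$ and $\beta$ in $X_i$, such that

- $h_\ell^{-1}x^n=\alpha\beta^{-1}$ in $\Gamma$, and
- $\alpha$ does not begin with a letter $t_\kappa^{-1}$ with $\delta(\kappa)=\ell$.

The first configuration has a certificate, since $\ell_0$ is not in the image of $\delta$. We show that if $\ell\ne*$ and $(\ell,n)$ has a certificate, then it has a successor with a certificate containing fewer letters $t_\kappa^{\pm1}$. It follows that the run reaches $*$.

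The word $h_\ell\alpha$ contains no pinch. By Lemma 4.4 a pinch would have to involve the initial $h_\ell$. By (P2) and (P3) the word $\alpha$ would then begin with some $t_\kappa^{-1}$ with $\delta(\kappa)=\ell$, which is excluded. The word $\beta$ contains no pinch either.

We have $\alpha^{-1}h_\ell^{-1}x^n\beta=1$. By Britton's lemma there is a pinch at the junction. Thus $\beta$ begins with $\lambda h_\kappa$, where $\lambda$ is a reduced word in the letters of $X_i$ that are not long, and $h_\ell^{-1}x^n\lambda h_\kappa$ is a pinch. By (P1) and (P3), $\lambda$ is empty and $\kappa=\ell+n$. Hence $\ell+n$ is in the domain of $\delta$, and $\beta=t_{\ell+n}\beta_1$ as reduced words.

By Proposition 4.2(i) the successor $(\ell',n')$ exists. Applying $\rho$ to (1) we obtain
$$\alpha\beta_1^{-1}t_{\ell+n}^{-1}=z^{n'}\bigl(h_{\ell'}^{-1}x^{n'}\bigr)^{-1}t_{\ell+n}^{-1},$$
and therefore
$$h_{\ell'}^{-1}x^{n'}=\beta_1\bigl(z^{-n'}\alpha\bigr)^{-1}.$$
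Let $\alpha'=\beta_1$ and let $\beta'$ be the free reduction of $z^{-n'}\alpha$. By injectivity, $\ell+n$ is the only preimage of $\ell'$ under $\delta$. The word $\beta_1$ does not begin with $t_{\ell+n}^{-1}$, because $\beta$ is reduced. So $(\alpha',\beta')$ is a certificate for $(\ell',n')$, and it has one letter $t_\kappa^{\pm1}$ fewer. $\Box$

## 5 Proof of Theorem 1.1

Take eight copies of $P_0$, indexed by $s\in\mathbb Z/8$. For each $s$, identify the outer generators of side $s \bmod 2$ in copy $s$ with the corresponding generators in copy $s+1$. Call the resulting presentation $P$ and its group $G$. It is a finite Adian presentation, and its corners inherit the weights of Section 4.

**Proposition 5.1** *$P$ passes the weight test.*

**Proof:** Condition 1 was noted in Section 4. For condition 2 we split $W(P)$ into three kinds of parts, with no edges between different parts.

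**Part 1: the vertices $a_0^-$ and $a_1^-$.** Each copy contributes one edge of weight $\frac14$. These edges form a single cycle of length eight, which has weight $2$.

**Part 2: the vertices $m_j^-$ and the remaining vertices of outer generators.** Each edge here has weight $\frac12$ and joins some $m_j^-$ to a vertex of an outer generator. In each copy such an outer vertex meets exactly one edge, and the vertices $m_j^-$ of different copies are distinct. So this part is bipartite and has no double edges. Its girth is at least $2$.

**Part 3: the remaining vertices of one copy.** We apply Theorem 3.2. The relations (R1) give the hexagon
$$y^+,\ z^+,\ x^+,\ y^-,\ z^-,\ x^-$$
of weight $2$. With the chords $y^-y^+$ from (R1) and (R3) it is a plane with axes $x,y,z$. The relations (R2) give a second plane with axes $x',y',z'$. The distances between axes are
$$d(x,z)=d(x',y')=\tfrac12,\qquad d(x,y)=d(y,z)=d(x',z')=d(y',z')=\tfrac14 .$$
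Let $W_0$ be the union of the two planes. The edges from poles to $W_0$ come from (R3) and (R6), and they satisfy (a). The axes of the poles are as follows, where $\ell\in L$.

| Pole | $h_\ell^+,\ h_*^+$ | $h_\ell^-$ | $h_*^-$ | $m_0^+$ | $m_1^+$ | $m_2^+$ |
|---|---|---|---|---|---|---|
| Axes | $x$ | $y$ | $y'$ | $z$ | $z$ and $z'$ | $x'$ |

The bridges come from (R4), (R5) and (R7).

| Bridge | Axes in the common plane | Weight |
|---|---|---|
| $m_i^+h_\ell^+$ and $m_0^+h_*^+$ | $z,\ x$ | $\frac12$ |
| $h_*^-m_2^+$ | $y',\ x'$ | $\frac12$ |
| $h_\ell^-h_{\delta(\ell)}^+$ | $y,\ x$ | $\frac34$ |
| $h_{\delta(\ell)}^-m_i^+$ with $\delta(\ell)\neq*$ | $y,\ z$ | $\frac34$ |
| $h_*^-m_1^+$ | $y',\ z'$ | $\frac34$ |
| $m_1^+m_2^+$ | $z',\ x'$ | $\frac34$ |

Each weight equals $1$ minus the distance between the two axes, so (b) holds.

It remains to check (c). No bridge is a loop. There are no double bridges; for the bridges $h_{\delta(\ell)}^-m_i^+$ this is the injectivity of $\delta$. A cycle of four or more bridges has weight at least $2$.

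Two bridges of weight $\frac12$ can only meet at a pole $m_i^+$. Their other ends then both have the form $h_\kappa^+$, and no bridge joins two such poles. So a triangle of bridges contains at least two bridges of weight $\frac34$ and has weight at least $2$. This proves (c). $\Box$

Given $n\geq1$, let $Z=Z(\ell_0,n)$ and let $Z_s$ be the corresponding word in copy $s$. Put
$$w_n=Z_0Z_1^{-1}Z_2Z_3^{-1}Z_4Z_5^{-1}Z_6Z_7^{-1}.$$

**Proposition 5.2** *$w_n=1$ in $G$ if and only if $Z\in A_1A_0$ in $G_0$.*

**Proof:** Suppose $Z=\alpha\beta$, with $\alpha$ a word in side $1$ and $\beta$ a word in side $0$. For even $s$ the copies $s$ and $s+1$ share side $0$, so $Z_sZ_{s+1}^{-1}=\alpha_s\alpha_{s+1}^{-1}$. The copies $s+1$ and $s+2$ share side $1$, so $\alpha_{s+1}=\alpha_{s+2}$. Hence $w_n=1$.

Conversely, suppose $w_n=1$. Let $G_4$ be the group built in the same way from four copies, indexed by $\mathbb Z/4$. Sending the copies $0,1,\dots,7$ to the copies $0,1,2,3,3,3,3,3$ respects all identifications. So it defines a homomorphism $G\to G_4$, and $Z_0Z_1^{-1}Z_2Z_3^{-1}=1$ in $G_4$.

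Let $D=G_0*_{A_1}G_0$ be the amalgam of the copies $1$ and $2$. Let $C\le D$ be generated by the two copies of $A_0$. Then $G_4=D*_CD'$ is the double of $D$ along $C$. Here $D'$ is formed by the copies $0$ and $3$, which correspond to $1$ and $2$ respectively. The element $Y=Z_1^{-1}Z_2$ of $D$ equals its mirror image $Z_0^{-1}Z_3$ in $D'$. Therefore $Y\in C$.

If $Z\in A_1$ we are done. Otherwise $Y=Z_1^{-1}Z_2$ is a reduced expression of length two in the amalgam $D$. Write $Y=b_1\cdots b_r$ with each $b_j$ in one of the two copies of $A_0$ and $r$ minimal. Then $r\ge2$ and the copies alternate. No $b_j$ lies in $A_1$, since it would then belong to both copies of $A_0$ and could be absorbed into a neighbor.

So this expression is reduced as well. By the normal form theorem for amalgams, $r=2$, the factor $b_1$ lies in copy $1$, and $Z_1^{-1}\in b_1A_1$. Thus $Z\in A_1A_0$. $\Box$

By Propositions 4.5 and 5.2, $w_n=1$ in $G$ if and only if $n\in H$. The set $H$ is not recursive, so $G$ has unsolvable word problem. Together with Proposition 5.1 this proves Theorem 1.1. $\Box$

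## 6 Further consequences

The strict weight test gives a linear isoperimetric inequality. Without strictness nothing of this kind survives.

**Corollary 6.1** *A finite presentation that passes the weight test with positive weights need not satisfy any recursive isoperimetric inequality.*

**Proof:** A recursive isoperimetric inequality for $P$ would solve the word problem in $G$. $\Box$

The weight test excludes reduced spherical diagrams, and more generally reduced diagrams on closed surfaces of positive Euler characteristic [7]. So this kind of non-positive curvature does not solve the word problem either.

The computation already takes place in the sub-presentation $T$, which satisfies the forest condition of [8] without any relativization. Presentations of this kind are the cycle-free presentations of Adian [3].

**Corollary 6.2** *There is a finite Adian presentation that passes the Stallings test and whose group has finitely generated subgroups $S_0,S_1$ such that membership in $S_1S_0$ is undecidable.*

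**Proof:** The graph $W^+(T)$ has the edges $x^+z^+$, $y^+z^+$, $x'^+z'^+$, $y'^+z'^+$, and one edge $x^+h_\ell^+$ for each $\ell\in L\cup\{*\}$. The graph $W^-(T)$ has the edges $x^-z^-$, $y^-z^-$, $x'^-z'^-$, $y'^-z'^-$, $h_*^-y'^-$, and one edge $h_\ell^-y^-$ for each $\ell\in L$. Both graphs are forests. Now apply Proposition 4.5. $\Box$
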